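# The Laptev–Sobolev Hardy inequalities from Schwarz's lemma alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laptev and Sobolev proved a Hardy inequality with constant $(\pi/4\theta)^2$ for planar domains that lie in a sector of half-angle $\theta$ at each boundary point. Their proof uses the Riemann mapping theorem and a refinement of Koebe's one-quarter theorem. We give a short proof that needs neither. The geometric estimate is a single application of Schwarz's lemma. The same argument proves their second theorem, on domains with exterior discs, with fewer hypotheses and a better constant.

## 1. Results

Let $\Omega\subsetneq\mathbb C$ be a domain, and put $\delta(\zeta)=\operatorname{dist}(\zeta,\partial\Omega)$ and $\delta_{\rm in}=\sup_\Omega\delta$. We study the inequality

$$
\int_\Omega|\nabla u|^2\ \ge\ r^2\int_\Omega\frac{|u|^2}{\delta^2},\qquad u\in C_0^1(\Omega). \tag{H}
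$$

Write $\mathbb D$ for the unit disc, $\mathbb H=\{z=x+iy:x>0\}$, and $K_\theta=\{z\neq0:|\arg z|<\theta\}$. The main theorem of Laptev and Sobolev is the following.

**Theorem A** ([LS, Theorem 1.2]). *Let $\pi/2\le\theta\le\pi$. Suppose that for every $w\in\partial\Omega$ there is a real $\phi$ with $e^{-i\phi}(\Omega-w)\subset K_\theta$. Then (H) holds with $r=\pi/(4\theta)$.*

The next statement contains their second theorem [LS, Theorem 1.4], as we check in Section 3.

**Theorem B.** *Let $\Omega$ be simply connected and let $a>0$. Suppose that every $w\in\partial\Omega$ lies on the boundary of a closed disc of radius $a$ disjoint from $\Omega$. Then*

$$
\int_\Omega|\nabla u|^2\ \ge\ \frac14\int_\Omega\frac{|u|^2}{\bigl(\delta+\delta^2/(2a)\bigr)^2},\qquad u\in C_0^1(\Omega).
$$

*In particular, if $\delta_{\rm in}<\infty$, then (H) holds with $r=a/(2a+\delta_{\rm in})$.*

### Previous work

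Ancona [An] proved (H) with $r=1/4$ for all simply connected domains. He transplanted the half-plane Hardy inequality by a Riemann map and then applied Koebe's one-quarter theorem.

Laptev and Sobolev follow this scheme. From Koebe's theorem they derive a comparison lemma for "standard domains", then refined Koebe theorems on the disc, and finally a half-plane version. Theirs is the only proof of Theorem A at full strength that I know in the literature, and it is the one cited in the survey [Ba].

Several later results are related.

- Das and Pinchover [DP] treat cone conditions in all dimensions by supersolutions. In the plane their constant is smaller than that of Theorem A.
- Sun and Wang [SW] state the transplanted inequality in terms of the conformal radius. They recall the monotonicity of that radius and recover the convex case $\theta=\pi/2$.
- Avkhadiev [Av] obtains the optimal value $r=1/2$ under an exterior disc condition when $\delta_{\rm in}/a$ is below an explicit threshold. His proof uses weighted one-dimensional inequalities and hypergeometric functions.

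### What is new

The contribution is a simpler proof. I claim no record for the constants.

1. **Koebe's theorem is removed.** The area theorem and Bieberbach's coefficient bound, on which its usual proof rests, go with it. The single line (3) below replaces Lemma 2.1, Corollary 2.2 and Theorems 2.3 and 3.2 of [LS]. The point is to map the sector onto a half-plane rather than a slit plane. The estimate then holds for every holomorphic map into $\Omega$, injective or not.
2. **The exterior disc case takes one Möbius map.** This replaces the expansions and remainder estimates of [LS, Theorem 2.4]. It also removes their angle parameter and their smallness assumption.
3. **The Riemann mapping theorem becomes optional.** The conformal map only has to cover the support of $u$. Finitely many square roots produce such a map, with no normal families, no limit of maps and no loss in the constant.

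The tools are classical. The transplantation is Ancona's. Inequality (2) is the Schwarz–Pick lemma, which underlies the comparison principle for hyperbolic metrics [BM]. The square-root step in Section 4 is due to Carathéodory and Koebe.

## 2. Proof of Theorem A

Every boundary point of $\Omega$ lies on a ray in $\Omega^c$. Every other point of $\Omega^c$ is joined to a nearest boundary point by a segment in $\Omega^c$. Hence $\Omega^c\cup\{\infty\}$ is connected, so $\Omega$ is simply connected.

Fix $u\in C_0^1(\Omega)$. Take an injective holomorphic map $f:\mathbb H\to\Omega$ whose image contains $\operatorname{supp}u$. A Riemann map will do, and Section 4 constructs such an $f$ directly.

**Step 1: the half-plane inequality.** The function $v=u\circ f$ belongs to $C_0^1(\mathbb H)$. Integration by parts gives

$$
0\le\int_{\mathbb H}\Bigl|\partial_xv-\frac{v}{2x}\Bigr|^2=\int_{\mathbb H}|\partial_xv|^2-\frac14\int_{\mathbb H}\frac{|v|^2}{x^2}.
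$$

Define $R$ on $f(\mathbb H)$ by $R(f(z))=x|f'(z)|$. The Jacobian of $f$ is $|f'|^2$, and $|\nabla v|=|f'|\,|(\nabla u)\circ f|$. Therefore

$$
\int_\Omega|\nabla u|^2=\int_{\mathbb H}|\nabla v|^2\ \ge\ \frac14\int_{\mathbb H}\frac{|v|^2}{x^2}=\frac14\int_{f(\mathbb H)}\frac{|u|^2}{R^2}. \tag{1}
$$

**Step 2: Schwarz's lemma.** For $p\in\mathbb H$, the Möbius map $M_p(\xi)=(\xi-p)/(\xi+\bar p)$ takes $\mathbb H$ onto $\mathbb D$. It satisfies $M_p(p)=0$ and $M_p'(p)=1/(2\operatorname{Re}p)$.

If $g:\mathbb H\to\mathbb H$ is holomorphic, then $M_{g(z)}\circ g\circ M_z^{-1}$ maps $\mathbb D$ into itself and fixes $0$. By Schwarz's lemma its derivative at $0$ has modulus at most $1$, that is, $x|g'(z)|\le\operatorname{Re}g(z)$. Taking $g=G\circ f$ gives

$$
R\,|G'|\le\operatorname{Re}G\quad\text{on }f(\mathbb H),\qquad\text{for every holomorphic }G:\Omega\to\mathbb H. \tag{2}
$$

**Step 3: the sector.** Put $\alpha=\pi/(2\theta)$. For $w\in\partial\Omega$ and the corresponding $\phi$, the principal power

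$$
G(\zeta)=\bigl(e^{-i\phi}(\zeta-w)\bigr)^{\alpha}
$$

maps $\Omega$ into $\mathbb H$. By (2),

$$
R(\zeta)\le\frac{|G(\zeta)|}{|G'(\zeta)|}=\frac{|\zeta-w|}{\alpha}. \tag{3}
$$

Minimising over $w$ gives $R\le\delta/\alpha$. Substituting this in (1) proves (H) with $r=\alpha/2=\pi/(4\theta)$. ∎

## 3. Proof of Theorem B

Choose $f$ as before. Steps 1 and 2 are unchanged. Given $\zeta\in f(\mathbb H)$, let $w$ be a nearest boundary point and let $c$ be the centre of its exterior disc. Then $|\zeta-c|\le a+\delta(\zeta)$. For $\xi\in\Omega$ put

$$
G(\xi)=\frac{\xi-c+a}{\xi-c-a}.
$$

Then

$$
\operatorname{Re}G(\xi)=\frac{|\xi-c|^2-a^2}{|\xi-c-a|^2}>0,\qquad |G'(\xi)|=\frac{2a}{|\xi-c-a|^2}.
$$

By (2),

$$
R(\zeta)\le\frac{|\zeta-c|^2-a^2}{2a}\le\delta(\zeta)+\frac{\delta(\zeta)^2}{2a}.
$$

Substituting this in (1) proves the theorem. ∎

**Deduction of [LS, Theorem 1.4].** That theorem assumes that each boundary point lies on the boundary of a closed disc of radius $a$ in $\Omega^c$. It also assumes that a ray in $\Omega^c$ is attached to this disc, in a position restricted by an angle $\theta_0\in[0,\pi)$. With $\tau=1+\sqrt2\tan(\theta_0/2)$, it asserts that if $4\tau\delta_{\rm in}\le a$, then (H) holds with

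$$
r_{\rm LS}=\frac12\Bigl(1-\frac{4\tau\delta_{\rm in}}a\Bigr).
$$

The discs and rays connect every boundary point to $\infty$ within $\Omega^c$. So $\Omega$ is simply connected, as in Section 2, and Theorem B applies. It implies their assertion because $\tau\ge1$ and hence

$$
\frac{a}{2a+\delta_{\rm in}}\ \ge\ \frac12\Bigl(1-\frac{\delta_{\rm in}}{2a}\Bigr)\ >\ r_{\rm LS}\ \ge\ 0.
$$

## 4. Doing without the Riemann mapping theorem

A reader content to let $f$ be a Riemann map can skip this section. Besides Schwarz's lemma, it uses the fact that a zero-free holomorphic function on a simply connected domain has a holomorphic square root.

**Lemma.** *Let $\Omega$ be as in Theorem A or B, and let $S\subset\Omega$ be compact. There is an injective holomorphic map $f:\mathbb H\to\Omega$ with $S\subset f(\mathbb H)$.*

*Proof.* Fix $p\in\Omega$. Let $\mathcal F$ be the set of injective holomorphic maps $h:\Omega\to\mathbb D$ with $h(p)=0$. The explicit maps $G$ of Sections 2 and 3 are injective, so $M_{G(p)}\circ G\in\mathcal F$ and $\mathcal F$ is nonempty. For $b\in\mathbb D$, let $m_b(z)=(z-b)/(1-\bar bz)$, an automorphism of $\mathbb D$.

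For $h\in\mathcal F$ and $\zeta\in\Omega$, Schwarz's lemma applied to $z\mapsto m_{h(\zeta)}\bigl(h(\zeta+\delta(\zeta)z)\bigr)$ gives

$$
\frac{|h'(\zeta)|}{1-|h(\zeta)|^2}\le\frac1{\delta(\zeta)}. \tag{4}
$$

Integrating, we get $\operatorname{artanh}|h(\zeta)|\le\inf_\gamma\int_\gamma ds/\delta$, where $\gamma$ ranges over polygonal paths in $\Omega$ from $p$ to $\zeta$. The right side is locally bounded in $\zeta$ and independent of $h$. So there is $t\in(0,1)$ such that

$$
h(S)\subset t\mathbb D\qquad\text{for every }h\in\mathcal F.
$$

Suppose that $h\in\mathcal F$ omits a value $b\in t\mathbb D$; necessarily $b\neq0$. Then $m_b\circ h$ has no zeros, so it has a holomorphic square root $q:\Omega\to\mathbb D$. The map $q$ is injective because $q^2$ is. Thus $\tilde h=m_{q(p)}\circ q$ belongs to $\mathcal F$. Since $|q(p)|^2=|b|$, the chain rule gives

$$
\frac{|\tilde h'(p)|}{|h'(p)|}=\frac1{1-|b|}\cdot\frac{1-|b|^2}{2\sqrt{|b|}}=\frac{1+|b|}{2\sqrt{|b|}}\ \ge\ \frac{1+t}{2\sqrt t}\ >\ 1.
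$$

By injectivity and (4), every $h\in\mathcal F$ satisfies $0<|h'(p)|\le1/\delta(p)$. So the replacement $h\mapsto\tilde h$ can be repeated only finitely often. It ends with a map $h\in\mathcal F$ whose image contains $t\mathbb D$. Then

$$
f(z)=h^{-1}\Bigl(t\,\frac{z-1}{z+1}\Bigr)
$$

is injective and holomorphic on $\mathbb H$, and its image $h^{-1}(t\mathbb D)$ contains $S$. ∎
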